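\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\po}{\mathcal{P}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\dg}{^\circ}

\begin{document}

\title{The finite chiral polytopes of nearly full rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the finite chiral $n$-polytopes in Euclidean $(n+1)$-space. They exist only for $n=3$ and $n=4$; in particular, we find all finite chiral polyhedra in $\R^4$. We also show that infinite chiral $n$-polytopes in $\R^n$ exist precisely for $n=3,4,5$.
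\end{abstract}

\section{Introduction}

An abstract polytope can be drawn in Euclidean space by placing its vertices and regarding every other face as the collection of faces below it. Nothing has to be flat or convex. The resulting figure is regular if its symmetry group is transitive on flags. It is chiral if the group has two orbits on flags and adjacent flags never share an orbit. (We follow \cite{arp,survey} for these notions.)

A finite regular or chiral $n$-polytope needs at least $n$ dimensions, and an infinite one needs at least $n-1$. The polytope has \emph{full rank} if this bound is attained, and \emph{nearly full rank} if one more dimension is used. McMullen classified the regular polytopes of both kinds; see \cite{full,four,nearly}. Much less is known about chiral polytopes. Schulte \cite{egon1,egon2} determined the chiral polyhedra in $\R^3$, all of which are infinite. Bracho, Hubard and Pellicer \cite{roli} found the first chiral polytope of full rank, now called Roli's cube, whose facets are finite chiral polyhedra in $\R^4$. Further examples of full rank appear in \cite{two,dan4,dan5}, and Pellicer \cite{dan45} proved that full rank occurs only in ranks 4 and 5.

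For nearly full rank, the closest earlier work is \cite{bhp}, where continuous families of chiral polyhedra in the 3-sphere are obtained from regular 4-polytopes. The classification of the chiral polyhedra in four dimensions is listed as open in \cite{survey}; see also \cite[Section 5.1]{open}. Here we solve the finite case of this problem, together with its analogue in every higher rank. Theorems \ref{t:polyhedra}--\ref{t:higher} give the following.

\medskip
\noindent\textbf{Main Theorem.} {\it Up to similarity, the finite chiral polytopes of nearly full rank are:
\begin{itemize}
\item in $\R^4$, the polyhedra of $25$ one-parameter families, a family of toroidal maps of type $\{4,4\}$ with two rational parameters, and four sporadic polyhedra;
\item in $\R^5$, the $4$-polytopes of $41$ one-parameter families, and five further $4$-polytopes.
\end{itemize}
There are none of rank $5$ or more. Infinite chiral polytopes of nearly full rank exist precisely in ranks $3$, $4$ and $5$.}
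\medskip

We do not enumerate the infinite polytopes of ranks 4 and 5.

Our treatment of $\R^4$ borrows from \cite{four} the idea of splitting a polyhedron into a left and a right spherical map by means of quaternions. Continuous families obtained by moving the base vertex already occur in \cite{egon2,bhp}. In $\R^5$ we rely on the known finite subgroups of $\mathrm{O}(5)$ \cite{mz}. Higher ranks are reduced to rank 4 by dimension counts in the spirit of \cite{full,dan45}.

\section{Symmetries of chiral polytopes}\label{s:basic}

By a polytope in $\R^d$ we mean a faithful realisation of an abstract polytope of rank $n\ge3$. Thus the vertices are distinct points, they form a discrete set that spans $\R^d$ affinely, and each $j$-face is determined by its $(j-1)$-faces. Maps are composed from right to left.

Let $\po$ be chiral, with symmetry group $G$, base flag $F_0<\dots<F_{n-1}$ and base vertex $v=F_0$. By \cite{sw}, $G$ has generators $S_1,\dots,S_{n-1}$ with $(S_i\cdots S_j)^2=1$ for $i<j$. They have the intersection property, which includes
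\begin{equation}\label{e:int}
\gen{S_i,\dots,S_j}\cap\gen{S_k,\dots,S_m}=\gen{S_k,\dots,S_j}\qquad(i\le k,\ j\le m).
\end{equation}
Conversely, a group with such generators acts on an abstract polytope with two flag orbits, adjacent flags lying in different orbits. For $n=3$ the intersection property amounts to $\gen{S_1}\cap\gen{S_2}=1$. For $n=4$ one must add $\gen{S_2}\cap\gen{S_3}=1$ and $\gen{S_1,S_2}\cap\gen{S_2,S_3}=\gen{S_2}$.

We mostly use the generators
\[
S=S_{n-1},\qquad T_i=S_{i+1}\cdots S_{n-1}\quad(0\le i\le n-3).
\]
The $T_i$ are involutions, $T_i$ commutes with $T_j$ if $|i-j|\ge2$, and $T_i$ inverts $S$ if $i\le n-4$. Changing the facet of the base flag keeps the $T_i$ and replaces $S$ by $S^{-1}$. The stabiliser of the chain $F_0,\dots,F_j$ is
\[
H_j=\gen{T_{j+1},\dots,T_{n-3},S}\quad(0\le j\le n-3),\qquad H_{n-2}=1 .
\]
A \emph{flip} is an isometry that fixes $v$, commutes with every $T_i$ and inverts $S$.

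\begin{lemma}\label{l:basic}
Let $G$ be a group of isometries with generators as above, and let $v$ be a point fixed by $H_0$ whose orbit is discrete and spans the space affinely. The resulting realisation is a chiral polytope if and only if there is no flip and, for $0\le j\le n-2$, the pointwise stabiliser in $G$ of the vertex set of $F_j$ is $H_j$. In that case $S$ has order at least $3$.
\end{lemma}

\begin{proof}
In a faithful realisation, a flip is the same thing as a symmetry that changes only the facet of the base flag. So the realisation is regular if a flip exists and chiral otherwise. If $S^2=1$, the identity is a flip.

The group $H_j$ fixes a flag of $F_j$, and hence all its vertices. If the realisation is faithful, an element fixing these vertices fixes $F_0,\dots,F_j$, and so lies in $H_j$.

Conversely, assume the condition on stabilisers and that $S$ has order at least 3. Then the vertices are distinct. We show by induction on $j$ that $gF_j=F_j$ whenever both have the same $(j-1)$-faces. If $j\le n-2$, the stabiliser of $F_j$ is transitive on the flags of $F_j$. We may therefore assume that $g$ fixes one of them, and then $g\in H_j$. If $j=n-1$, we may similarly assume that $g$ fixes $F_0,\dots,F_{n-3}$. Then $g\in\gen S$ preserves a pair of consecutive $(n-2)$-faces among those that $S$ permutes cyclically, so $g=1$.
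\end{proof}

Now let $\po$ be chiral of full or nearly full rank. We put the origin at the centroid if $\po$ is finite, and at $v$ otherwise. In both cases $H_0$ is a finite orthogonal group. For infinite $\po$ the map $T_0$ is not linear, and its action on subspaces refers to its linear part. Note that a linear map fixing the base edge pointwise commutes with $T_0$ as soon as it commutes with this linear part.

Let $U_j$ be the linear span of the vertices of $F_j$. By Lemma~\ref{l:basic} these subspaces increase strictly, so
\begin{equation}\label{e:codim}
\dim U_j^\perp\le n-j\qquad(0\le j\le n-2).
\end{equation}
As $S$ fixes $U_{n-3}$ pointwise, there is a unique plane $B$ that $S$ rotates by an angle other than $0$ and $\pi$. On $B^\perp$ the map $S$ is either the identity or a reflection. We call $S$ a \emph{rotation} or a \emph{rotatory reflection} accordingly. Let $Y_j$ be the smallest $H_j$-invariant subspace containing $B$, so that $Y_j\perp U_j$.

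\begin{lemma}\label{l:span}
Let $0\le j\le n-3$. The group $H_j$ is irreducible on $Y_j$, and $T_i$ preserves $Y_j$ for $i<j$. If $j\ge1$ or $\po$ is finite, then $T_j$ does not preserve $Y_j$.
\end{lemma}

\begin{proof}
An $S$-invariant subspace either contains $B$ or is orthogonal to it, which gives irreducibility. For $i<j$, the map $T_i$ normalises $H_j$ and preserves $B$. If $T_j$ also preserved $Y_j$, then $Y_j^\perp\supseteq U_j$ would be $G$-invariant and would contain every vertex.
\end{proof}

\section{Finite chiral polyhedra in $\R^4$}\label{s:three}

In this section $n=3$ and $T=T_0$. We identify $\R^4$ with the quaternions, and $\R^3$ with the pure quaternions. For unit quaternions $x,y$, let $[x,y]$ be the map $z\mapsto xzy^{-1}$, and let $\sigma$ be quaternion conjugation. A unit quaternion also stands for the rotation it induces on $\R^3$; in particular, a unit vector stands for the half-turn about it. The orthogonal maps fixing $1$ are the $[x,x]$ and the $\sigma[x,x]$. The half-turns of $\R^4$, that is, the involutions with a fixed plane, are the $[t,t']$ with $t,t'$ unit vectors.

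For $G\le\mathrm{SO}(4)$, let $\overline G$ be its image in $\mathrm{SO}(3)\times\mathrm{SO}(3)$. We often use the following remark: if $\overline G$ contains $(1,h)$ or $(h,1)$ with $h$ a half-turn, then $-I\in G$, and so $[x,x]\in G$ whenever $(x,x)\in\overline G$. We write $\sD_k,\sT,\sO,\sI$ for the dihedral, tetrahedral, octahedral and icosahedral rotation groups, and $\sV$ for the four-group in $\sT$.

Take $v=1$. Then
\[
S=[l,l]\quad\text{or}\quad S=\sigma[l,l],\qquad l=\cos(\pi/q)+a\sin(\pi/q),
\]
where $a$ is a unit vector and $q>2$ is rational. We write $\hat q$ for the numerator of $q$. The plane $B$ is the orthogonal complement of $a$ in $\R^3$, and angles measured around $a$ are called \emph{azimuths}. If $T=[t,t']$, put $c=\gen{a,t}$ and $c'=\gen{a,t'}$, and let $\delta\in[0,\pi]$ be the angle between the projections of $t$ and $t'$ on $B$.

\begin{lemma}\label{l:crit}
The map $S$ and an involution $T$ define a finite chiral polyhedron in $\R^4$ if and only if
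\begin{enumerate}
\item[(a)] $T=[t,t']$ is a half-turn, $a,t,t'$ are linearly independent, and $|c|\ne|c'|$;
\item[(b)] $G=\gen{S,T}$ is finite, and the stabiliser of $1$ in $G$ is $\gen S$.
\end{enumerate}
We may assume $c>|c'|$. The kind of $S$ and the numbers $q,c,c',\delta$ are then complete similarity invariants.
\end{lemma}

\begin{proof}
Clearly $T\ne\pm I$. If $T$ or $-T$ is a hyperplane reflection with normal $\nu$, then the reflection whose normal lies in $B\cap\nu^\perp$ is a flip. So let $T=[t,t']$.

A flip has the form $[g,g]$ or $\sigma[g,g]$, with $g$ a unit vector orthogonal to $a$. The first map commutes with $T$ when the half-turn $g$ takes $(t,t')$ to $\pm(t,t')$. Such a $g$ exists exactly if $a,t,t'$ are dependent. The second commutes with $T$ when $g$ takes $(t,t')$ to $\pm(t',t)$. This forces $|c|=|c'|$; conversely, if $c'=\mp c$ and $t,t'$ are independent, we can take $g$ along $t\pm t'$. Hence (a) says that there is no flip, and both conditions are necessary.

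Assume (a) and (b). We have $T(1)=\gen{t,t'}-t\times t'$, and $t\times t'$ has non-zero components both along $a$ and in $B$. So no non-trivial power of $S$ fixes $T(1)$, and the vertices span $\R^4$ linearly. They also span it affinely, because a non-zero vector fixed by $G$ would lie in the span of $1$ and $a$ and would conjugate $t'$ to $t$, giving $c=c'$. An element of $\gen{S_1}\cap\gen{S_2}$ is central and fixes $v$, so it fixes every vertex and is trivial. Now Lemma~\ref{l:basic} applies.

The data can be changed only by rotating $\R^3$, exchanging $t$ and $t'$, changing both their signs, and inverting $S$. This gives the last assertion.
\end{proof}

We now describe three kinds of polyhedra. Throughout the paper,
\[
\beta=\arccos\sqrt{5/8}\approx37.76\dg .
\]

\emph{Helical polyhedra.} Let $p>p'$ be such that each of $\{p,q\}$ and $\{p',q\}$ is a Platonic solid, a Kepler--Poinsot polyhedron, or $\{2,q\}$. For $0<\delta<\pi$, choose $t,t'$ with azimuths differing by $\delta$ and with
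\begin{equation}\label{e:c}
\gen{a,t}=\frac{\cos(\pi/p)}{\sin(\pi/q)},\qquad \gen{a,t'}=\frac{\cos(\pi/p')}{\sin(\pi/q)}.
\end{equation}
Let $\po_\pm(p,p',q;\delta)$ be given by $S=[l,l]$ and $T=\pm[t,t']$. Up to sign, $S_1$ is a double rotation with angles $\pi/p'\pm\pi/p$. When $p'=2$, changing the sign of $T$ just replaces $\delta$ by $\pi-\delta$, and we use only the sign $+$. Table~\ref{tab} lists the nine triples with $p'=2$ and the eight others, so there are $9+2\cdot8=25$ families. For example, the facets of Roli's cube are $\po_+(4,2,3;30\dg)$.

\begin{table}[ht]
\centering
\begin{tabular}{ccccl}
\hline
$q$ & $(p,p')$ & $|G|$ & face length & excluded values of $\delta$, in degrees\\
\hline
3 & $(3,2)$ & 144 & 12 & none\\
3 & $(4,2)$ & 48 & 8 & $90$\\
3 & $(5,2)$, $(5/2,2)$ & 720 & 20 & $30,\ 90,\ 150$\\
3 & $(4,3)$ & 576 & 24 & $60$\\
3 & $(5,3)$ & 1440 & 15; 30 & $60\pm\beta,\ 180-\beta$\\
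3 & $(3,5/2)$ & 1440 & 30; 15 & $\beta,\ 120\pm\beta$\\
3 & $(5,4)$ & 2880 & 40 & $60,\ 120,\ \beta,\ 120\pm\beta$\\
3 & $(4,5/2)$ & 2880 & 40 & $60,\ 120,\ 60\pm\beta,\ 180-\beta$\\
3 & $(5,5/2)$ & 120; 60 & 10; 5 & $180-2\beta$\\
4 & $(3,2)$ & 192 & 12 & $45,\ 135$\\
$5$, $5/2$ & $(3,2)$ & 1200 & 12 & odd multiples of $18$\\
5 & $(5/2,2)$ & 1200 & 20 & odd multiples of $18$\\
$5/2$ & $(5,2)$ & 1200 & 20 & odd multiples of $18$\\
5 & $(3,5/2)$ & 7200 & 30; 15 & multiples of $36$\\
$5/2$ & $(5,3)$ & 7200 & 15; 30 & multiples of $36$\\
\hline
\end{tabular}
\caption{The helical polyhedra. Two entries separated by a semicolon refer to $\po_+$ and $\po_-$.}
\label{tab}
\end{table}

\emph{Toroidal polyhedra.} For rationals $0<y<x<1/2$, consider on $\mathbb C^2$ the maps
\[
S(z_1,z_2)=(\bar z_2,z_1),\qquad T(z_1,z_2)=(e^{2\pi ix}\bar z_1,e^{2\pi iy}\bar z_2),
\]
with $v=(1,1)/\sqrt2$. They preserve the Clifford torus. Viewing this torus as $\mathbb C/\mathbb Z[i]$, they act as $w\mapsto iw$ and $w\mapsto x+iy-w$. So $G$ is a finite group of translations extended by $\gen S$, and we obtain a map of type $\{4,4\}$ with vertex set $(x+iy)\mathbb Z[i]$. Here $S$ is a rotatory reflection, and computing the matrix entries of $T$ on $B^\perp$ gives
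\[
(q,c,c',\delta)=\bigl(4,\ \cos\pi(x-y),\ \cos\pi(x+y),\ 90\dg\bigr).
\]

\emph{Sporadic polyhedra.} These have $S=\sigma[l,l]$, with $(q,c,c',\delta)$ one of
\[
(8,\ 1/\sqrt2,\ 0,\ 90\dg),\qquad(8/3,\ 1/\sqrt2,\ 0,\ 90\dg),\qquad\bigl(4,\ 1/2,\ 0,\ \arccos(\pm\sqrt{2/3})\bigr).
\]
Their groups have order 1152. The first two have type $\{4,8\}$ and 144 vertices, and the last two have type $\{8,4\}$ and 288 vertices.

\begin{theorem}\label{t:polyhedra}
The finite chiral polyhedra in $\R^4$ are the helical polyhedra with $\delta$ not excluded in Table~\ref{tab}, the toroidal polyhedra and the four sporadic polyhedra. No two of them are similar.
\end{theorem}

\begin{proof}
We have to find the data satisfying both conditions of Lemma~\ref{l:crit}.

\smallskip
\emph{Case 1: $S=[l,l]$.} The group $G$ is finite exactly when $L=\gen{l,t}$ and $L'=\gen{l,t'}$ are finite. Since $t\ne\pm a$, either $t\perp a$ and $L$ is dihedral, or $L$ is the rotation group of a Platonic or Kepler--Poinsot polyhedron $\{p,q\}$ with a vertex in the direction $a$ and the midpoint of an incident edge in the direction $\pm t$. The same holds for $L'$. This gives \eqref{e:c} and the 25 families. It remains to find the stabiliser of $1$.

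A subgroup of $L$ that properly contains $\gen l$ contains either a half-turn perpendicular to $a$ or, for $q=3$, a tetrahedral group containing $l$. We locate these by their azimuths measured from $t$.
\begin{itemize}
\item The perpendicular half-turns lie at the multiples of $180\dg/\hat q$ if $p=2$. There are none for $\{3,3\}$. Otherwise they lie at $90\dg$ plus these multiples, since $\{p,q\}$ is centrally symmetric and symmetric in the plane of $a$ and $t$.
\item A tetrahedral group containing $l$ is determined by the azimuth, modulo $120\dg$, of its half-turn vectors at an acute angle to $a$. For $p=3,\ 4,\ 5,\ 5/2$ the tetrahedral subgroups of $L$ containing $l$ have azimuths $0$, $\ 60\dg$, $\ 60\dg\pm\beta$, $\ \pm\beta$, respectively.
\end{itemize}
To check the second item, take $a$ along $(1,1,1)$ and the coordinate axes as half-turn axes. With $\tau$ the golden ratio, $t$ then lies along
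\begin{equation}\label{e:coord}
(1,0,0),\qquad(1,1,0),\qquad(\tau,1,\tau^{-1}),\qquad(\tau^{-1},-1,\tau),
\end{equation}
respectively. In the icosahedral cases the second subgroup is the mirror image of the first.

By Goursat's lemma, $\overline G$ is the fibre product of $L$ and $L'$ over their largest common quotient that matches $l$ with $l$ and $t$ with $t'$. This quotient is trivial except for $(p,p',q)=(4,2,3)$, $(3,2,4)$ and $(5,5/2,3)$. (For the two icosahedral pairs with $\hat q=5$, note that $tl^{-1}$ and $t'l^{-1}$ have different orders.) When the quotient is trivial, the stabiliser of $1$ is $L\cap L'$, and the azimuths above give the excluded values in the table. We treat the three exceptions in turn.

For $(4,2,3)$, the group $\overline G$ is the graph of a homomorphism $\sO\to\sD_3$ with kernel $\sV$. The perpendicular half-turn $h$ at azimuth $90\dg$ is congruent to $t$ modulo $\sV$, so $hl^i$ is sent to $t'l^i$. The stabiliser is therefore too large exactly when $\delta=90\dg$.

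For $(3,2,4)$, the group $\overline G$ consists of the pairs of equal parity, where $l,t,t'$ count as odd. Modulo $90\dg$, the odd perpendicular half-turns of $L$ lie at $45\dg$ from $t$, and those of $L'$ lie at $0\dg$ from $t'$. So the excluded values are $45\dg$ and $135\dg$.

For $(5,5/2,3)$, the group $\overline G$ is the graph of an isomorphism $\phi\colon L\to L'$. It takes the perpendicular half-turn commuting with $t$ to the one commuting with $t'$. These are different, so $\phi$ fixes no perpendicular half-turn. Thus the stabiliser is too large exactly when $\phi$ fixes a tetrahedral group pointwise. (The elements of order 3 of that group then give elements $[x,x]$ of $G$, for either sign of $T$.) This means that $L$ and $L'$ are the two icosahedral groups containing it, and that $\phi$ is the Galois conjugation $\tau\mapsto-\tau^{-1}$ in the coordinates \eqref{e:coord}. The last two vectors in \eqref{e:coord} then give $\cos\delta=-1/4$, that is, $\delta=180\dg-2\beta$.

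\smallskip
\emph{Case 2: $S=\sigma[l,l]$.} Put $m=l^2$, a non-trivial rotation, and $s=lt'l^{-1}$, so that $\gen{a,s}=c'$. The group $G^+=G\cap\mathrm{SO}(4)$ is generated by $S^2$, $T$ and $STS^{-1}$. After conjugating the second coordinate by $l$, its image $\overline{G^+}$ becomes
\[
\Gamma=\gen{(m,m),\ (t,s),\ (s,mtm^{-1})}\le L\times L,\qquad\text{where } L=\gen{m,t,s}.
\]
The map $S$ acts on $\Gamma$ by $(x,y)\mapsto(y,mxm^{-1})$, and the elements of $G^+$ fixing $1$ give pairs $(x,lxl^{-1})$. The group $L$ is finite and not cyclic. It is not $\sT$ either, because there $|c|=|c'|$ whenever $t,s\ne\pm a$.

Suppose that $L$ is dihedral with principal axis $z$. As $|c|\ne|c'|$, we have $a\perp z$, so $m$ is a half-turn and $q=4$. If $t$ or $s$ is $\pm z$, then $a,t,t'$ are dependent. Otherwise $t$ and $s$ are orthogonal to $z$. Then $\delta=90\dg$, and the angles of $t$ and $t'$ with $a$ are rational multiples of $\pi$. These are exactly the toroidal polyhedra.

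Now let $L=\sO$ or $\sI$, and put $N=\{x:(x,1)\in\Gamma\}$. By Goursat's lemma and the action of $S$, the group $\Gamma$ is the preimage of the graph of an automorphism $\phi$ of $L/N$. It satisfies $\phi(m)=m$ and $\phi(t)=s$, and $\phi^2$ is conjugation by $m$.

Suppose $N=1$. If $\phi$ is inner, it is conjugation by a square root of $m$, which is a rotation about $a$; this gives $|c|=|c'|$. So $L=\sI$ and $\phi$ is outer. Then $G$ lies in the extended group $\Sym_5\times\{\pm I\}$ of a regular simplex \cite{duval}. Up to sign, $S$ is an odd permutation of order greater than 2 and $T$ is an even involution, and together they generate $\Sym_5$. Up to conjugacy, the pair is one of
\[
\bigl((123)(45),\ (14)(25)\bigr),\qquad\bigl((123)(45),\ (12)(34)\bigr),\qquad\bigl((1234),\ (15)(24)\bigr).
\]
The permutations $(12)(45)$, $(12)$ and $(24)$, respectively, invert $S$ and commute with $T$. Each preserves the line $\Fix S$, so it or its negative is a flip.

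Hence $N\ne1$, and so $-I\in G$. The group $L$ contains half-turns $h$ perpendicular to $a$, and for these $lhl^{-1}=mh$. So we need $(h,mh)\notin\Gamma$ for all of them. Thus $N\ne L$, which leaves $L=\sO$ and $N=\sV$ or $\sT$. If $m\in\sV$, the requirement fails for $h\in\sV$. If $m$ has order 3, then $\phi$ is conjugation by $m^2$, and it fails because $m^2hm^{-2}=mh$. Hence $m\notin\sT$. No automorphism of $\sO/\sV\cong\Sym_3$ squares to conjugation by a transposition, so $N=\sT$ and $t\equiv s$ modulo $\sT$. Since $\gen{m,\sV}\ne\sO$, both $t$ and $s$ are half-turns about edge axes of the cube.

If $m$ is a quarter-turn, then $q=8$ or $8/3$, and $(c,c')=(1/\sqrt2,0)$. In this case $\delta$ is a multiple of $90\dg$, so it equals $90\dg$. If $m$ is an edge half-turn, we may take $a$, $t$, $\pm s$ along $(1,1,0)$, $(1,0,1)$, $(1,-1,0)$. Then $t'=\pm(0,0,1)$. These are the four sporadic data.

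Conversely, for these data $\Gamma$ consists of pairs congruent modulo $\sT$. The group $\sO\cap l^{-1}\sO l$ contains $\gen{m,h}$, and it is not $\sO$ because $l\notin\sO$. If $m$ is a quarter-turn, $\gen{m,h}$ is maximal in $\sO$. If $m$ is an edge half-turn, the only intermediate group is a $\sD_4$, whose quarter-turns $l$ conjugates out of $\sO$. So $\sO\cap l^{-1}\sO l=\gen{m,h}$. As $h\not\equiv mh$ modulo $\sT$, the stabiliser of $1$ is $\gen S$.
\end{proof}

\section{Blended chiral 4-polytopes in $\R^5$}\label{s:blend}

In this section and the next, $n=4$ and
\[
H=\gen{T_1,S},\qquad J=T_0S^{-1},\qquad S_2=T_1S^{-1},\qquad K=\gen{J,S_2}=\gen{S_1,S_2}.
\]
We first deal with the case in which $G$ is reducible.

Consider involutions $T_0,T_1$ and a map $S$ that generate a finite irreducible subgroup of $\mathrm O(4)$, where $T_0$ inverts $S$ and $H$ fixes $1$. Put $G^e=\gen{H,T_0HT_0}$ and $K^e=\gen{S_2,JS_2J}$. We call the triple a \emph{seed} if it has no flip and
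\begin{enumerate}
\item[(A)] the stabiliser of $1$ in $G^e$ is $H$, and the stabiliser of $T_0(1)$ in $H$ is $\gen S$;
\item[(B)] the stabiliser of $1$ in $K^e$ is $\gen{S_2}$.
\end{enumerate}
For $\lambda>0$, the \emph{blend} of the seed is given on $\R^4\oplus\R$ by $T_0\oplus(-1)$, $T_1\oplus1$ and $S\oplus1$, with base vertex $(1,\lambda)$.

The seeds will be described as follows. Let $\Pi=\{p,q\}$ be one of the nine Platonic and Kepler--Poinsot polyhedra. Let $a$, $g$, $f$ be the unit vectors towards a vertex, an edge midpoint and a face centre of a flag of $\Pi$, chosen so that $k=gl^{-1}$ is a rotation about $f$. Set
\begin{equation}\label{e:seed}
S=[l,l],\qquad T_1=[g,g],\qquad J=[j,j'],
\end{equation}
where $j,j'$ are unit vectors orthogonal to $a$, with azimuths $\psi,\psi'$ measured from $f$. Table~\ref{tab2} gives 41 choices.

\begin{table}[ht]
\centering
\begin{tabular}{cclc}
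\hline
$\Pi$ & $\psi$ & $\psi'$ & number\\
\hline
not $\{3,3\}$ & $90$ & $90+180i/\hat q,\quad 0<i<\hat q$ & 25\\
$\{3,3\}$ & $90$ & $90+\delta,\quad\delta\in\{60,\ 120,\ \beta,\ 60\pm\beta,\ 120\pm\beta,\ 180-\beta\}$ & 8\\
$\{3,3\}$ & $30$ & $\pm(90-\beta),\ \ 180\pm(90-\beta)$ & 4\\
$\{3,3\}$ & $\beta\pm30$ & $90-\beta,\ \ 270-\beta$ & 4\\
\hline
\end{tabular}
\caption{The seeds, with angles in degrees.}
\label{tab2}
\end{table}

\begin{lemma}\label{l:seed}
Up to congruence and the inversion of $S$, the seeds are the $41$ triples of Table~\ref{tab2}. In each of them $K^e$ contains a quaternion group of order $8$ consisting of left or of right multiplications.
\end{lemma}

\begin{proof}
The map $S$ has order at least 3 and fixes the independent vectors $1$ and $T_0(1)$. So $S=[l,l]$, and $J$ acts as a reflection both on $B$ and on $B^\perp$. Thus $J=[j,j']$ with $j,j'\perp a$ and $j\ne\pm j'$. By irreducibility $T_1$ does not preserve $B$. Hence $T_1=[g,g]$ or $\sigma[g,g]$, where $L_0=\gen{l,g}$ is the rotation group of a polyhedron $\Pi$ as above.

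\smallskip
\emph{The case $T_1=\sigma[g,g]$ does not occur.} If $\Pi\ne\{3,3\}$, then $H$ contains $\sigma[h,h]$ for a half-turn $h$ perpendicular to $a$. This map fixes $a$, contrary to (A). If $\Pi=\{3,3\}$, then $K^e$ contains $S_2^3=\sigma$, $\ S_2^4=[k,k]$ and $\sigma J\sigma J=[j'j,jj']$. The group $\gen{\sT,j,j'}$ is finite, so $j'j$ is the rotation $l^{\pm1}$. No automorphism of $\sT$ fixes $k$ and inverts $l$. Therefore $(k,k)$ and $(l,l^{-1})$ generate a group containing $\sV\times\sV$, contrary to (B).

\smallskip
So we are in the situation \eqref{e:seed}. The data can be changed only by exchanging $j$ and $j'$, changing both their signs, or changing the signs of $\psi$ and $\psi'$; the last change corresponds to inverting $S$. The group is finite exactly when $L=\gen{L_0,j}$ and $L'=\gen{L_0,j'}$ are finite.

An isometry $R$ is a flip if and only if $SR$ fixes $1$, inverts $S$ and $S_2$, and commutes with $J$. Such a map fixes $a$, so it can only be the reflection in the hyperplane spanned by $1,a,f$. Hence there is no flip exactly when $|\gen{j,f}|\ne|\gen{j',f}|$. Define the \emph{type} $r$ of $j$ by $|\gen{j,f}|=\cos(\pi/r)/\sin(\pi/p)$, and define $r'$ likewise. The condition is then $r\ne r'$. The pair $(S_2,J)=([k,k],[j,j'])$ falls under Case 1 of Theorem~\ref{t:polyhedra}, with $r,r',p$ in place of $p,p',q$.

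\smallskip
\emph{Condition (B).} The group $K^e$ is the normal closure of $S_2$ in $K$, and has index at most 2. Its two projections are $M=\gen{k,jkj}$ and $M'=\gen{k,j'kj'}$.

If $r=2$, that is, $\psi=\pm90\dg$, then $M=\gen k$ and (B) holds. Since $M'$ is polyhedral, the commutator subgroup of $\overline{K^e}$ then contains $1\times\sV$.

Suppose $r,r'\ne2$, leaving aside the case $p=3$, $\{r,r'\}=\{5,5/2\}$. Then $\overline K$ is a direct product and each of $M,M'$ is tetrahedral or icosahedral. Thus $\overline{K^e}=M\times M'$, and (B) says that $M\cap M'=\gen k$.

In both situations $K^e$ contains the required quaternion group.

\smallskip
\emph{Let $\Pi\ne\{3,3\}$.} Then $L_0$ is a maximal finite rotation group, so $L=L'=L_0$ and (A) holds. The azimuths $\psi,\psi'$ are $90\dg$ plus multiples of $180\dg/\hat q$. A pair of distinct types other than 2 can occur only if $\hat q\ge4$, and it always violates (B):
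\begin{itemize}
\item for $\{3,4\}$ the types are $3$ and $4$, and $M=M'=\sT$;
\item for $\{3,5\}$ they are $3$ and $5/2$, and for $\{3,5/2\}$ they are $3$ and $5$, so one of $M,M'$ is $L_0$;
\item for $\{5/2,5\}$ and $\{5,5/2\}$ we have $M=M'=L_0$.
\end{itemize}
So one of the types is 2, which gives the first row of the table.

\smallskip
\emph{Let $\Pi=\{3,3\}$.} Each of $L,L'$ is the octahedral group $\sO$ containing $\sT$, or one of the two icosahedral groups $\sI_1,\sI_2$ containing $\sT$. Any two of these three groups meet in $\sT$. We have $\gen{j,f}=\frac{\sqrt8}{3}\cos\psi$. The azimuths found in Section~\ref{s:three} give the following possibilities for $j$, modulo $180\dg$:
\[
\begin{array}{c|ccccc}
\text{group}&\sO&\sO&\sI_1&\sI_1&\sI_1\\ \hline
\psi&90\dg&\pm30\dg&\beta-30\dg&\beta+30\dg&\beta-90\dg\\
r&2&4&5&5/2&3\\
M&\gen k&\sT&\sI_1&\sI_1&\sT_1
\end{array}
\]
Here $\sT_1$ is the tetrahedral subgroup of $\sI_1$, other than $\sT$, that contains $k$. For $\sI_2$, change the sign of $\psi$ and write $\sT_2$ for $\sT_1$.

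If $L\ne L'$, then (A) holds because $L\cap L'=\sT$. If $L=L'=\sO$, it holds because $\overline{G^e}\le\sT\times\sT$. If $L=L'=\sI_i$, it fails. Indeed, only the identity automorphism of $\sI_i$ fixes $\sT$ pointwise, and $j\ne\pm j'$, so $\overline{G^e}=\sI_i\times\sI_i$.

Type 2, paired with any other type, gives the second row. Type 4 paired with type 3 satisfies (B), as $\sT\cap\sT_i=\gen k$; this gives the third row. Type 4 paired with type $5$ or $5/2$ violates (B). Type $5$ or $5/2$ in $\sI_1$, paired with type 3 in $\sI_2$, satisfies (B), as $\sI_1\cap\sT_2=\gen k$; this gives the last row.

There remains type 5 in $\sI_1$ paired with type $5/2$ in $\sI_2$. Galois conjugation is an isomorphism $\sI_1\to\sI_2$ that fixes $\sT$ pointwise. It takes $j$ to a half-turn of type $5/2$ inverting $l$, which must be $j'$. So $\overline K$ is its graph, $K^e$ contains $[x,x]$ for all $x\in\sT$, and (B) fails.
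\end{proof}

\begin{theorem}\label{t:blend}
The finite chiral $4$-polytopes in $\R^5$ with reducible symmetry group are the blends of the $41$ seeds, with $\lambda>0$ arbitrary. No two of them are similar.
\end{theorem}

\begin{proof}
Let $\po$ be such a polytope. The smallest $G$-invariant subspace containing $B$ is irreducible, and by Lemma~\ref{l:span} it has dimension at least 4. So $\R^5=\R^4\oplus\R$ with $G$ irreducible on the first summand. As the vertices span the space, $v=(1,\lambda)$ with $\lambda>0$ after a similarity. The group $H$ fixes the second summand pointwise, and $T_0$ must reverse it. The subgroups of $G$ and $K$ that fix it pointwise are $G^e$ and $K^e$. Hence (A) is the condition of Lemma~\ref{l:basic} for $j=0,1$, and (B) is the condition $K\cap H=\gen{S_2}$. A flip of $\po$ preserves both summands, so flips of $\po$ and of the 4-dimensional triple exist simultaneously. Thus the triple is a seed, and it and $\lambda$ are determined by $\po$, up to congruence and the inversion of $S$.

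Conversely, take a blend. Its vertices span $\R^5$ affinely, because the two summands are irreducible, non-trivial and not isomorphic. Since $T_1a\ne\pm a$, no non-trivial power of $S$ fixes $T_1T_0v$, which is the remaining condition of Lemma~\ref{l:basic}. The rotations $k$ and $l$ have different axes, so $\gen{S_2}\cap\gen S=1$. Finally, $(S_2,J)$ satisfies condition (a) of Lemma~\ref{l:crit}, so the $K$-orbit of $1$ spans $\R^4$. It follows as in that lemma that $\gen{S_1}\cap\gen{S_2}=1$.
\end{proof}

Roli's cube is the seed with $\Pi=\{3,3\}$ and $(\psi,\psi')=(90\dg,150\dg)$. We point out that a seed need not itself be a polytope. For $\Pi=\{3,4\}$ and $(\psi,\psi')=(90\dg,180\dg)$, the facet would be the excluded $\po_+(4,2,3;90\dg)$, and yet every blend is a polytope.

\section{Pure chiral 4-polytopes in $\R^5$}\label{s:pure}

We now construct five chiral 4-polytopes with irreducible group. Permutations are identified with their matrices. For a signed permutation matrix $g$, we now write $\bar g$ for the underlying permutation, and similarly for groups.

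For the first four, index the coordinates of $\R^6$ by the projective line over $\mathbb F_5$, and work in the hyperplane of vectors with coordinate sum zero. Take
\begin{equation}\label{e:pgl}
\begin{gathered}
v=6e_\infty-\textstyle\sum_i e_i,\qquad S\colon x\mapsto2x,\qquad T_1\colon x\mapsto1-x,\\
T_0=\pm(x\mapsto\gamma/x),\qquad\gamma\in\{1,3\}.
\end{gathered}
\end{equation}
The stabiliser of $v$ is $H=\mathrm{AGL}_1(5)$, and the other stabiliser conditions of Lemma~\ref{l:basic} follow from sharp 3-transitivity. No automorphism of $H$ inverts $S$, so there is no flip. For $\gamma=1$, the permutations $\bar S_1,\bar S_2$ have orders 3 and 4, and generate a transitive $\Sym_4$. For $\gamma=3$, they both have order 4, and generate the stabiliser of the point $4$. In both cases the stabiliser of $\infty$ in $\bar K$ has order 4, so $K\cap H=\gen{S_2}$. The cyclic groups meet trivially. With the sign $+$ we obtain polytopes of types $\{3,4,4\}$ and $\{4,4,4\}$ with 6 vertices; combinatorially, these are among the smallest chiral 4-polytopes (see \cite{chp}). With the sign $-$ we obtain polytopes of types $\{6,4,4\}$ and $\{4,4,4\}$ with 12 vertices.

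For the fifth, work in $\R^5$ and take
\begin{equation}\label{e:cube}
v=(1,1,1,1,0),\qquad S=(123),\qquad T_1=(14)\oplus(-1),\qquad T_0=(12)(45),
\end{equation}
where the summand $-1$ acts on $e_5$. These maps generate the rotation group $[4,3,3,3]^+$ of the 5-cube. The stabiliser of $v$ is $H\cong\Sym_4$, and the other stabiliser conditions are immediate. The permutations $\bar S_1=(1542)$ and $\bar S_2=(1324)$ generate a transitive group of order 20, so $K\cap H=\gen{S_2}$. The map $S_1$ has order 8 and $S_1^4$ moves $v$, so the cyclic groups meet trivially. A flip would act as $\pm(23)$ on the vectors of sum zero supported on $\{1,2,3,4\}$, and this does not commute with $T_0$ on $B$. We obtain a chiral polytope of type $\{8,3\text{-valent cubical vertex-figures}\}$, that is, of Schl\"afli type $\{8,4,3\}$, with 80 vertices and 6 facets.

To see that there are no others, we need the finite irreducible subgroups of $\mathrm O(5)$. Let $E\cong C_2^4$ be the group of even sign changes. We use the following remark.

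\begin{quote}
$(\dagger)$ A group of signed permutation matrices that is transitive on the five axes either contains $E$ or preserves the fixed line of each of its elements of order 5. If it contains $E$ and induces at least $\Alt_5$ on the axes, then it contains $E\rtimes\Alt_5$.
\end{quote}
Indeed, its diagonal subgroup is normalised by a 5-cycle, so it contains $E$ or lies in $\{\pm I\}$. In the latter case the elements of order 5 generate a normal subgroup $C_5$ or $\Alt_5$. As $\Alt_4$ has no subgroup of index 2, this subgroup permutes five suitably signed basis vectors and fixes their sum. The second statement follows by taking commutators.

By \cite[Corollary 2]{mz}, a finite irreducible subgroup of $\mathrm O(5)$ is conjugate to a group of signed permutation matrices, or is isomorphic to $\Alt_5$, $\Sym_5$, $\Alt_6$ or $\Sym_6$, possibly times $\{\pm I\}$. By $(\dagger)$ and the character tables of these groups, it is therefore of one of two kinds:
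\begin{enumerate}
\item[(M)] a group of signed permutation matrices that contains $E$ and is transitive on the axes;
\item[(P)] a subgroup of $\Sym_6\times\{\pm I\}$, acting on the hyperplane of sum zero in $\R^6$, whose image in $\Sym_6$ is 2-transitive, and so is $\mathrm{PSL}_2(5)$, $\mathrm{PGL}_2(5)$, $\Alt_6$ or $\Sym_6$.
\end{enumerate}
The next lemma is stated in the generality needed for Section~\ref{s:higher}.

\begin{lemma}\label{l:pure}
Let involutions $T_0,T_1$ and a map $S$ of order at least $3$ generate a finite irreducible group $G\le\mathrm O(5)$, where $T_0$ inverts $S$. Let $v\ne0$, and suppose that
\begin{enumerate}
\item[(i)] the stabiliser of $v$ is $H$;
\item[(ii)] the pointwise stabiliser of $\Fix S$ is $\gen S$;
\item[(iii)] $K\cap H=\gen{S_2}$;
\item[(iv)] there is no flip, or else $S$ is a rotation and $H$ is irreducible on $v^\perp$.
\end{enumerate}
Then, up to similarity and the inversion of $S$, we have \eqref{e:pgl}, or \eqref{e:cube}, or
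\begin{enumerate}
\item[$(*)$] $v=(1,1,1,1,1)$, $S=(123)$, $T_1=(14)(25)$, and $G$ contains all sign changes.
\end{enumerate}
\end{lemma}

\begin{proof}
By irreducibility $T_0v\ne\pm v$, so $\dim\Fix S\ge2$, and $T_1$ does not preserve $B$. The hypotheses are unchanged if $S$ is inverted. Whenever we discard a case by exhibiting a flip, either $S$ is not a rotation or $H$ preserves a 3-dimensional subspace of $v^\perp$, so (iv) does fail.

\smallskip
\textbf{Kind (P).} Here $S$ is one of $(1234)$, $(123)(45)$, $-(1234)(56)$ and $(123)$.

\emph{Let $S=(1234)$ or $(123)(45)$.} If $G\ge\Alt_6$, then $(123)$ or $(12)(45)$, respectively, violates (ii). So $\bar G=\mathrm{PGL}_2(5)$, with $S\colon x\mapsto2x$ and $\bar T_0\colon x\mapsto\gamma/x$. Then $\bar T_1$ does not preserve $\{0,\infty\}$. The vector $v$ has four equal coordinates and sum zero, so its coordinates do not all have the same modulus, and $\bar H$ is intransitive. Hence $\bar H$ fixes one of $0,\infty$, say $\infty$, and is transitive on the other points. This forces $v$ and, after conjugation by a power of $S$, $T_1$ to be as in \eqref{e:pgl}. For $\gamma=2$ or $4$, the permutation $\bar S_1$ has order 6 or 5, and $\bar K=\mathrm{PGL}_2(5)$. Then $K\ge\mathrm{PSL}_2(5)$, so $K\cap H$ is not cyclic. This leaves \eqref{e:pgl}.

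\emph{Let $S=-(1234)(56)$.} Then $G$ contains $\Alt_6$ and $-I$, and by (ii) it does not contain $(13)$. So $G=\Alt_6\times\{\pm I\}$, and $\bar T_0$ is one of $(13)(56)$, $(24)(56)$, $(12)(34)$, $(14)(23)$. Write $v=(x,-x,x,-x,y,-y)$. Transitivity forces $|x|=|y|$, so we may take $x=y=1$. Up to conjugation by $\gen S$, the involutions of $H$ that do not preserve $\{5,6\}$ are $(15)(24)$ and $(15)(26)$.

For $T_1=(15)(24)$ and the first two values of $\bar T_0$, the map $(24)$ is a flip. For $T_1=(15)(26)$ and the last two values, the map $-(12)(34)(56)$ is a flip. In the other four cases $\bar S_1$ has order 5 and $\bar S_2$ has order 4. Then $K\ge\Alt_6$, contrary to (iii).

\emph{Let $S=(123)$.} The permutation $\bar T_0$ preserves $\{1,2,3\}$. As $\bar G$ is primitive, this set meets its image under $\bar T_1$ in one or two points.

If they meet in one point, we may take $\bar T_1=(14)(25)$. Then $H\ge\Alt_5$, so $v$ is fixed by all permutations fixing 6. Now $\bar S_2$ is a 5-cycle and $\bar J$ moves 6, so $\bar K$ is 2-transitive. Thus $K$ contains a $\mathrm{PSL}_2(5)$, and $K\cap H$ is not cyclic.

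If they meet in two points, then $H\ge\Alt_4$. By transitivity we may take $\bar T_0=(12)(45)$ and $\bar T_1=\pi(56)$, where $\pi\in\Sym_4$ moves 4. If $\pi$ commutes with $(12)$, then $(12)$ is a flip. Otherwise we may assume that $\pi=(14)$ or $(14)(23)$. In the first case $\bar S_1$ and $\bar S_2$ have orders 5 and 4, so $\bar K=\Alt_6$. In the second, $\bar S_2=(124)(56)$ and $\bar J=(13)(45)$ generate $\Sym_6$. Both contradict (iii).

\smallskip
\textbf{Kind (M).} Call a cycle of $S$ positive or negative according to the product of its signs. There are at least two positive cycles. By (ii), the negative cycles cover at most two axes, since otherwise a four-group in $E$ would fix $\Fix S$ pointwise.

\emph{Let $S$ be a rotatory reflection.} Marking negative cycles with a minus sign, its cycle type is $(4,1)$, $(3,2)$, $(3,1,1^-)$ or $(2^-,2,1)$. In each case $T_0$ preserves the support of every cycle. So $G$ preserves the level sets of the moduli $|v_i|$, and these moduli must all be equal. Thus we may take $v=(1,1,1,1,1)$ and $S=(1234)$ or $(123)(45)$. The group $\bar G$ is transitive and contains an element inverting $\bar S$, so it is $\Sym_5$. Then $G\ge\Alt_5$, and (ii) fails as before.

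\emph{Let $S$ be a quarter-turn in the plane of $e_1$ and $e_2$.} Then $\bar G=\Sym_5$. Since $\bar T_1$ does not preserve $\{1,2\}$, the vector $v$ has at least three zero coordinates. If it had four, then $\bar H=\Sym_4$ would be generated by two involutions. So $v=(0,0,0,x,y)$ with $xy\ne0$. By transitivity we may take $\bar T_1=(23)(45)$ and $\bar T_0=(34)$ or $(12)(34)$.

In the first case the reflection with normal $e_1$ is a flip. In the second, $\bar J=(34)$ and $\bar K=\Sym_5$, and $J$ acts on $B$ as $\pm\operatorname{diag}(1,-1)$. The commutator of $J$ with an element of $K$ lying over $(12)$ is then a non-trivial element of $E$. So $K\ge E$, and $K\cap H$ contains a four-group.

\emph{Let $S=(123)$.} Then $G\ge E\rtimes\Alt_5$, and $(12)\notin G$ by (ii). Since $\bar T_1$ does not preserve $\{1,2,3\}$, we may take $v=(x,x,x,x,z)$. There are three possibilities.

Suppose $x=0$. Then $|H|\ge96$. However, $S$ and a suitable $S'=T_1S^{\pm1}T_1$ have as product a signed double transposition of determinant 1, whose square is $\pm I$ on $v^\perp$. So $|\gen{S,S'}|\le24$ and $|H|\le48$, a contradiction.

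Suppose $|x|=|z|$. We may take $v=(1,1,1,1,1)$. Then $H=\Alt_5$, we may take $T_1=(14)(25)$, and $S_2$ is a 5-cycle. As $Jv\ne\pm v$, remark $(\dagger)$ gives $K\ge E$. By (iii), $\bar K$ does not contain $\Alt_5$, so it is dihedral and $\bar J\in H$. The sign change $J\bar J^{-1}\in G$ is not in $E$, for otherwise $\bar J\in K\cap H$. This is $(*)$.

Suppose $x=1$ and $|z|\ne1$. Then $T_1=\pi\oplus\eta$ with $\pi\in\Sym_4$ and $\eta=\pm1$. By transitivity, and after changing the sign of $e_5$ if necessary, $T_0=\pm(12)(45)$. If $\eta=1$, then $G$ is reducible. So $\eta=-1$ and $z=0$. As before, either $(12)$ is a flip or we may assume that $\pi=(14)$ or $(14)(23)$. If $\pi=(14)(23)$, then $\bar K=\Alt_5$ and $S_2^3$ is a reflection, so $K\ge E\rtimes\Alt_5$, contrary to (iii). If $\pi=(14)$, then $G\ge[4,3,3,3]^+$. As $(12)\notin G$, the map $T_0$ has determinant 1. This is \eqref{e:cube}.
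\end{proof}

A chiral 4-polytope in $\R^5$ with irreducible group satisfies the hypotheses of the lemma. In case $(*)$, the vector $T_0v$ has entries $\pm1$, so its stabiliser in $H=\Alt_5$ has order at least 6 and is not $\gen S$. This case therefore gives no polytope, and we have proved the following.

\begin{theorem}\label{t:pure}
Up to similarity there are exactly five finite chiral $4$-polytopes in $\R^5$ with irreducible symmetry group, namely those given by \eqref{e:pgl} and \eqref{e:cube}.
\end{theorem}

\section{Chiral polytopes of higher rank}\label{s:higher}

It remains to show that the list stops here. We apply the previous two sections to the last three generators of the group.

\begin{theorem}\label{t:higher}
There is no finite chiral $n$-polytope in $\R^{n+1}$ for $n\ge5$. An infinite chiral $n$-polytope in $\R^n$ exists if and only if $n\in\{3,4,5\}$.
\end{theorem}

\begin{proof}
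Suppose that $\po$ is chiral of nearly full rank, and is either finite with $n\ge5$ or infinite with $n\ge6$. Put
\[
T=T_{n-3},\qquad H=\gen{T,S},\qquad Y=Y_{n-4},\qquad W=Y_{n-5}.
\]
By \eqref{e:codim} and Lemma~\ref{l:span}, $\dim Y$ is 3 or 4, and $\dim Y<\dim W\le5$. For $i\le n-5$, the map $T_i$ preserves $Y$, commutes with $T$ and inverts $S$. Also, $T_{n-5}$ does not preserve $W$.

Suppose for a moment that $\dim W=5$ and $\dim U_{n-4}^\perp=4$. Then $W=U_{n-5}^\perp$, and $W\cap U_{n-4}$ is a line, spanned by a vector $u$. By Lemma~\ref{l:basic} and \eqref{e:int}, the triple $(T_{n-4},T,S)$ acting on $W$, with base vertex $u$, satisfies hypotheses (i)--(iii) of Lemma~\ref{l:pure}. We call it the \emph{last triple}.

\smallskip
\emph{Case 1: $\dim Y=4$.} Then $Y=U_{n-4}^\perp$ and $W=Y\oplus\R u$. So the last triple is defined, $H$ is irreducible on $W\cap u^\perp$, and $T_{n-5}u\ne\pm u$.

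Let $S$ be a rotatory reflection. If the last triple has no flip, then it is given by \eqref{e:pgl}. This is impossible, because $T_{n-5}$ induces an automorphism of $H$ that inverts $S$. So it has a flip $R$, which we extend by the identity on $W^\perp$. Then $R$ fixes $Y^\perp$ pointwise. For $i\le n-5$, the map $T_iR$ commutes with $H$ on $Y$. It therefore preserves the line $Y\cap\Fix S$, and by irreducibility it is $\pm I$ on $Y$. Hence $R$ commutes with $T_i$ and is a flip of $\po$, a contradiction.

Let $S$ be a rotation. Then the last triple is as in $(*)$, so $u=e_1+\dots+e_5$ and $G$ contains the reflections with normals $e_i$. The permutation $(12)(45)$ commutes with $T$ and inverts $S$, and $Y$ is absolutely irreducible under $H=\Alt_5$. So $T_{n-5}$ acts on $Y$ as $\varepsilon(12)(45)$, with $\varepsilon=\pm1$. Put $\rho=\varepsilon T_{n-5}e_3$. Splitting $e_3$ into its components in $Y$ and along $u$, we find
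\[
\gen{\rho,e_3}=1-\xi,\qquad\gen{\rho,e_i}=-\xi\quad(i\ne3),\qquad\text{with } 0<\xi<2/5 .
\]
The reflections with normals $e_1,e_3,\rho$ generate a finite irreducible reflection group of rank 3. So $\xi$ and $1-\xi$ both belong to $\{\cos72\dg,\cos60\dg,\cos45\dg,\cos36\dg\}$. This forces $\xi=\cos72\dg$, and then $1-\xi\approx0.691$ is not in the set.

\smallskip
\emph{Case 2: $\dim Y=3$.} On $Y$, the map $T$ is a half-turn or the negative of one. Choose $b\ne0$ in $B$ orthogonal to its axis, and let $R$ be the reflection with normal $b$. Then $R$ commutes with $T$, inverts $S$ and fixes $U_{n-3}$ pointwise. As $Y$ is irreducible of odd dimension, any isometry of $Y$ that commutes with $T$ and inverts $S$ is $\pm R$. In particular, $R$ commutes with $T_i$ for $i\le n-5$.

If $n\ge6$, then $T_{n-4}$ commutes with $T_0$. Both act on $B$ as reflections, so $b$ is an eigenvector of $T_{n-4}$ too, and $R$ is a flip. Hence $n=5$, the polytope is finite, and $b$ is not an eigenvector of $T_1$. It follows that the triple $(T_1,T,S)$ on $W$ has no flip either. Let $u$ span $U_1\cap v^\perp$. Then $T_0u\ne\pm u$ and $T_1u\ne\pm u$.

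\emph{Suppose $\dim W=5$.} Since $H$ preserves the 3-space $Y$, the last triple is given by \eqref{e:cube}. So $u=e_1+\dots+e_4$, and $T_0$ acts on $Y$ as $\varepsilon(23)$. As $T_0$ preserves $Y$ and $U_1$, it also preserves the line $\R e_5$. For $\rho=\varepsilon T_0e_1$ we find that $1/2<\gen{\rho,e_1}<1$. The group $G$ contains a quarter-turn in the plane of $e_1$ and $e_5$, and hence also one in the plane of $\rho$ and $e_5$. These act on a common 3-space, with axes that are neither equal nor perpendicular. They generate an infinite group, a contradiction.

\emph{Suppose $\dim W=4$.} Write $v^\perp=W\oplus\R x$ with $x\perp W$; the line $\R x$ is $H_0$-invariant. If $x\perp u$, then this line is the orthogonal complement of $U_1+Y$. It is then $G$-invariant and orthogonal to $v$, which is impossible. So $\gen{x,u}\ne0$, and $H$ fixes $x$ as well as the non-zero projection $u'$ of $u$ on $W$. Thus $H$ fixes $Y^\perp$ pointwise.

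Consider the triple $(T_1,T,S)$ on $W$, with base vertex $u'$. Its groups $G^e$ and $K^e$ fix $v$ and $x$, so their elements fix $u'$ exactly when they fix $u$. An element of $H$ that fixes $T_1u'$ fixes $\Fix S$ pointwise. So by Lemma~\ref{l:basic} and \eqref{e:int}, the triple is a seed. By Lemma~\ref{l:seed}, $\gen{S_2,S_3}$ contains a quaternion group $Q$ that is irreducible on $W$ and trivial on $W^\perp$.

Let $J_0=T_0S^{-1}=S_1S_2S_3$ and $W'=J_0W$. Then $W'\ne W$, and $W\cap W'=Y$. The group
\[
M=\gen{Q,\ J_0QJ_0}\le\gen{S_1,S_2,S_3}
\]
is irreducible on the 5-space $W+W'$ and trivial on its complement. A Sylow 2-subgroup of $\Sym_6\times\{\pm I\}$ is $\sD_4\times C_2\times C_2$, which contains no quaternion group. So $M$ is of kind (M). Being a 2-group, $Q$ preserves one of the five axes, and the only line it preserves in $W+W'$ is the one orthogonal to $W$. Hence $W$ is a coordinate hyperplane, and so is $W'$. Therefore $Y$ is spanned by three axes, and $E\le M$ contains a four-group that fixes $Y^\perp\supseteq U_1$ pointwise. This four-group lies in $\gen{S_1,S_2,S_3}\cap H_1=\gen{S_3}$, which is cyclic. This contradiction completes the proof of non-existence.

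\smallskip
\emph{Existence.} Infinite chiral polyhedra in $\R^3$ are given in \cite{egon1}. For $n=4,5$, there is an infinite chiral $n$-polytope in $\R^{n-1}$ \cite{dan4,dan5}. We blend it with a segment as in Section~\ref{s:blend}: on an extra coordinate, $T_0$ acts as $-1$ and the other generators act trivially, and the base vertex becomes $(v,1)$.

The new group maps onto the old one, and this map is injective on $H_0$. So it has the intersection property, by the quotient criterion of \cite{bjs}. The stabiliser conditions of Lemma~\ref{l:basic} and discreteness are inherited. By Lemma~\ref{l:span}, $H_0$ is irreducible on $\R^{n-1}$. Hence the neighbours of the new base vertex span a hyperplane that misses it, and the vertices span $\R^n$. For the same reason a flip would preserve the two summands and give a flip of the original polytope. So the blend is chiral.
\end{proof}

\end{document}
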